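\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{listings}
\usepackage{hyperref}

\newcommand{\Span}{\mathsf{span}}
\newcommand{\route}{\mathsf{route}}
\newcommand{\apex}{\mathsf{apex}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\Sw}{\mathsf{Sw}}
\newcommand{\Ct}{\mathsf{Ct}}
\newcommand{\flow}{\mathsf{flow}}
\newcommand{\code}[1]{\texttt{#1}}

\begin{document}

\title{Constant Footprints for Global Graph Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The flow framework expresses a global property of a heap graph by conditions on single nodes. The resulting proofs are local only when an update disturbs few flow values. Already in search trees, a few pointer writes can disturb unboundedly many, and each new property calls for a new flow.

We ask whether flows can be chosen so that every step of every program has a bounded footprint. We prove that they can, for programs with a fixed number of variables whose heap is an ownership tree in which the pointers crossing any one edge have boundedly many targets. This covers doubly linked lists, threaded and leaf-linked trees, and all graph types. The result holds for every monadic second-order property, and more generally for every compositional summary of the heap. A single piece of ghost code serves all such programs and runs in worst-case constant time. For these programs we thus obtain a dynamic Courcelle theorem with constant instead of logarithmic update time, and a purely functional simulation with constant overhead. We also show that constant footprints are impossible without ghost pointers.
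\end{abstract}

\section{Introduction}\label{sec-intro}

Separation logic lets the proof of a pointer update ignore the memory that the update does not touch~\cite{ORY01}. Global properties such as reachability or sortedness resist this treatment, because their truth depends on the whole heap. The flow framework of Krishna, Summers and Wies~\cite{KSW20}, which builds on~\cite{KSW18}, turns such properties into node-local conditions on a \emph{flow}, a solution of a system of equations over the heap graph. A proof then has to consider the \emph{footprint} of each update, which includes all nodes whose flow changes. Those authors also give a universal flow that can express any graph property, and observe that its footprint is always the entire graph. Finding a flow that is both expressive and stable under updates is left to the prover. This paper shows that, for a broad class of heaps, no such trade-off is necessary.

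\begin{figure}[t]
\begin{lstlisting}[basicstyle=\ttfamily\small,xleftmargin=2em]
method removeInner(x: Node) {     // x has two children
  y := x.succ;  p := y.parent;  c := y.right
  x.key := y.key;  x.succ := y.succ
  if (p == x) p.right := c else p.left := c
  if (c != null) c.parent := p
  free(y)
}
\end{lstlisting}
\caption{Removing a key from an inner node of a threaded search tree.}
\label{fig-remove}
\end{figure}

Consider a binary search tree in which every node also points to its parent and to its in-order successor. The method in Fig.~\ref{fig-remove} removes the key of an inner node $x$ with a constant number of reads and writes. The usual flow for search trees assigns to each node the set of keys whose search passes through it. Changing the key of $x$ changes this set on the whole path from $x$ to its successor $y$, a path that the method never visits. Meyer, Wies and Wolff use the unthreaded form of this example to motivate a new program logic for unbounded footprints~\cite{MWW23b}.

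One remedy is to let the flow run over a balanced decomposition of the heap, kept as ghost state. Dynamic algorithms for graphs of bounded treewidth maintain such decompositions at logarithmic cost per update~\cite{Kor25}. That is optimal if updates may occur at arbitrary nodes~\cite{PD06}. A program, however, can only update nodes near its variables, so one may hope to keep those nodes at the top of the decomposition. The obstacle is visible in the assignment \code{y := x.succ}. It moves a variable arbitrarily far through the tree, and from there the program can jump again. The decomposition must be ready for all such jumps, and preparing it for one can spoil it for others.

\paragraph{Solution.}
We assume that some pointers are designated as \emph{owning} and form a spanning tree. Its \emph{width} is the largest number of distinct targets of pointers that cross one tree edge. We cut the tree into paths and store each path in nested catenable deques. Two invariants make every jump cheap. The first says that the way down to a pointer's target changes path only boundedly often. We strengthen it by counting in advance the nodes where another target may later force a change of path. Repairing one target then never harms another, so repairs do not cascade. The second invariant nests the deques according to how many pointers pass over their contents. It forces every node that can be entered from outside to lie near one end of a deque, at every level of nesting.

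\paragraph{Contributions.}
In \S\ref{sec-framework} we state our main result: on owned heaps of bounded width, a parse tree of the heap can be maintained with a bounded number of changes per step, all at its top (Theorem~\ref{thm-main}). We prove it in \S\ref{sec-technique}. In \S\ref{sec-flows} we derive, for every compositional property, a flow under which every step has a footprint of bounded size (Theorem~\ref{thm-flow}). The bound depends on neither the property nor the size of the heap. It follows that every monadic second-order (MSO) property can be checked at run time with constant overhead, and that the programs in question have purely functional implementations with constant overhead. Finally, we show that ghost pointers are necessary, and that ownership of bounded width is exactly what is needed to maintain such parse trees.

\paragraph{Scope.}
Our programs have a fixed number of variables, and hence of threads. Their ownership tree must be supplied, although it may be ghost state. We do not know whether bounded treewidth alone suffices. The two case studies of~\cite{KSW20} lie outside our class: the priority inheritance protocol is entered at arbitrary nodes, and a Harris list overlaid with its free list has unbounded width. We compare with earlier work in \S\ref{sec-related}.

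\section{Owned Heaps and Their Parse Trees}\label{sec-framework}

This section defines the programs and properties that we treat and states the main theorem.

\subsection{Preliminaries and Notation}

Fix $d \geq 1$. A \emph{heap} $H$ is a finite set of nodes with a distinguished node $s$, the \emph{stack}. Every node has a data value and $d$ fields, each of which is null or holds a pointer to a node of $H$. The fields of $s$ are the program variables. Every pointer is flagged as \emph{owning} or \emph{borrowed}. In-degrees are not bounded.

\begin{definition}[Step]
Let $A$ consist of the nodes reachable from $s$ along at most $r$ pointers, and of at most $r$ fresh nodes with null fields. A \emph{step of radius $r$} may change the data of nodes in $A$. It may create, remove or reflag pointers whose source and target both lie in $A$. It may delete nodes of $A \setminus \{s\}$ that are left without incoming or outgoing pointers.
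\end{definition}

Every loop-free piece of code that leaves no dangling pointer performs steps of some fixed radius. An \emph{execution} is a sequence of steps starting from the heap $\{s\}$ with null fields. We measure time in operations on records of bounded size.

We recall the notions that we need from~\cite{KSW20}. A \emph{flow domain} consists of a commutative cancellative monoid $(M,+,0)$ and a set of \emph{edge functions} $M \to M$. The fields of a node $x$, including ghost fields, determine an edge function $e(x,y)$ for each $y$. A \emph{flow} with \emph{inflow} $\mathit{in}$ is a solution of
\[
  \flow(y) = \mathit{in}(y) + \textstyle\sum_x e(x,y)(\flow(x)).
\]
A \emph{node-local condition} constrains the address, fields and flow value of a single node. The \emph{footprint} of an update consists of the nodes that it allocates or deletes, and those whose fields, data or flow value it changes. It contains the flow footprint of~\cite{KSW20}.

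\subsection{Ownership and Width}

\begin{definition}[Owned Heap]
A heap is \emph{owned} if its owning pointers form a spanning tree directed away from $s$. The set $\Span(v)$ consists of the tree edges that lie on the tree path between $v$ and some node pointing to $v$. The heap has \emph{width} at most $w$ if every tree edge lies in $\Span(v)$ for at most $w$ nodes $v$.
\end{definition}

We picture $s$ at the top, and the words \emph{child}, \emph{subtree}, \emph{above} and \emph{below} refer to this tree when applied to heap nodes. A step may move whole subtrees, as a rotation or a list concatenation does. We require ownership and bounded width only between steps.

\begin{example}
In Fig.~\ref{fig-remove}, let \code{left} and \code{right} be owning. Apart from variables, the pointers that cross the edge above a node $u$ have at most four targets: $u$, its parent, the least node of its subtree, and the successor of the greatest. With $k$ variables the width is at most $4+k$. Doubly linked lists, leaf-linked trees and skip lists with a fixed number of levels also have bounded width. A pointer from every node to a common header adds at most one.
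\end{example}

\begin{example}
In a graph type~\cite{KS93}, every borrowed field is a partial function defined by an MSO formula over the tree. Such heaps have bounded width. To see this, cut a tree edge. Two nodes on the same side that have the same MSO type there are related by the formula to the same nodes on the other side. So each field has at most one target across the edge per side and type.
\end{example}

\subsection{Summaries and Parse Trees}

For a set $X$ of nodes, its set of \emph{ports} $\partial X$ consists of the targets of those pointers that have exactly one end in $X$. A port is \emph{inner} if it lies in $X$. Let $B$ be a list of distinct nodes with $\partial X \subseteq B \subseteq X \cup \partial X$. The \emph{fragment} $H[X,B]$ is the structure on $X \cup B$ that records which nodes are in $X$, their fields and data, and which of them is the stack. The entries of $B$ are its constants. For a single node $v$ we use the list $B_v$ of $v$ and its targets.

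\begin{definition}[Summary]
A \emph{summary} is an isomorphism-invariant function $\alpha$ on fragments with the following property. If $X = X_1 \uplus \dots \uplus X_j$ and $B \subseteq \bigcup_i B_i$, then $\alpha(H[X,B])$ is determined by the values $\alpha(H[X_i,B_i])$ and the pattern of equalities among the entries of $B,B_1,\dots,B_j$.
\end{definition}

We call this determination \emph{gluing}, and write $\alpha(H)$ for the value on the whole heap with the empty list.

\begin{example}\label{ex-mso}
Fix a quantifier rank, finitely many moduli, and finitely many predicates on data. The \emph{type} of a fragment is the set of MSO sentences with modular counting, within these limits, that it satisfies. By the composition theorem for this logic~\cite{Cou90,Mak04}, the type is a summary. For lists of bounded length it has finitely many values, and the gluing of boundedly many parts is given by a computable table. Types decide reachability, acyclicity and tree shape, and whether the \code{succ} pointers of Fig.~\ref{fig-remove} are correct.
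\end{example}

\begin{example}
A summary may have infinitely many values. One example is the matrix of shortest distances between listed nodes. To check that keys increase along \code{succ}, record whether they do so within $X$, the keys of the listed nodes in $X$, and for each other listed node the largest key in $X$ whose \code{succ} field points to it. Any flow invariant whose edges follow pointers also gives a summary: the set of flow interfaces that the fragment admits, glued by interface composition~\cite{KSW20}.
\end{example}

\begin{definition}[Parse Tree]
A \emph{parse tree} of $H$ is a rooted tree whose leaves are the nodes of $H$. Its other vertices are called \emph{cells}. A cell $c$ stores a list $B_c$ of the ports of the set $X_c$ of leaves under it. A \emph{rebuild of size $K$} replaces an ancestor-closed set of at most $K$ cells by at most $K$ new cells. Every other cell keeps its descendants and its fragment.
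\end{definition}

If every cell stores the summary of its fragment, then a rebuild of size $K$ brings $\alpha(H)$ up to date with $K$ gluings.

\begin{theorem}[Constant Rebuilds]\label{thm-main}
Let $d,w,r \geq 1$. There is a deterministic online algorithm that maintains a parse tree along every execution with steps of radius $r$ whose heaps are owned and have width at most $w$. Every cell has $O(d)$ children and at most $4w$ ports, and $s$ is a child of the top cell. Each step causes one rebuild of size $(2dw)^{O(r)}$, and takes time bounded by a function of $d$, $w$ and $r$ alone.
\end{theorem}

\section{Proof Technique}\label{sec-technique}

This section proves Theorem~\ref{thm-main}. All heaps are owned and have width at most $w$. The words \emph{bounded} and \emph{constant} allow dependence on $d$, $w$ and $r$.

\subsection{Routes and Marks}\label{sec-routes}

Every node \emph{marks} at most one of the edges to its children. The marked edges cut the tree into paths, as in link-cut trees~\cite{ST83}. We want to reach the target of any pointer while descending only a few unmarked edges.

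Let $\route(v)$ be the part of $\Span(v)$ that lies on the tree path from $s$ to $v$. Each node $u$ pointing to $v$ contributes the path from the lowest common ancestor of $u$ and $v$ down to $v$. Hence $\route(v)$ is a downward path ending at $v$. We call its first node $\apex(v)$. The route of $s$ is the trivial path.

\begin{definition}[Good Marking]
A node $x$ is a \emph{switch} of $v$ if $\route(v)$ leaves $x$ by an unmarked edge. It is \emph{contested} for $v$ if there is a node $u$ such that $\route(u)$ contains $\apex(v)$, and the two routes both leave $x$, by different edges. Write $\Sw(v)$ and $\Ct(v)$ for these two sets of nodes, and let $S(v) = \Sw(v) \cup \Ct(v)$. The marking is \emph{good} if $|S(v)| \leq w$ for every $v$.
\end{definition}

A contested node counts even while its mark is in favour of $v$. Note that $\Ct(v)$ does not depend on the marking.

\begin{lemma}\label{lem-contested}
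$|\Ct(v)| \leq w$ for every $v$.
\end{lemma}
\begin{proof}
Let $x \in \Ct(v)$ differ from $\apex(v)$, with witness $u$. The route of $u$ contains $\apex(v)$ and $x$, so it contains the first edge of $\route(v)$. At most $w-1$ nodes $u \neq v$ have this edge in their span. Each accounts for one $x$, namely the lowest common ancestor of $u$ and $v$. The apex adds at most one more.
\qed
\end{proof}

To \emph{clean} $v$, we go to each $x \in \Sw(v) \setminus \Ct(v)$ and mark the edge by which $\route(v)$ leaves $x$, removing any previous mark at $x$.

\begin{lemma}\label{lem-clean}
After cleaning $v$ we have $S(v) = \Ct(v)$, and no set $S(u)$ has gained an element.
\end{lemma}
\begin{proof}
The first claim is immediate. Suppose that $x$ becomes a switch of $u$. Then the routes of $u$ and $v$ leave $x$ by different edges, and $x \notin \Ct(v)$. So $\route(u)$ does not contain $\apex(v)$. Both routes are downward paths through $x$, so $\route(v)$ contains $\apex(u)$. Thus $x \in \Ct(u)$, and $x$ was in $S(u)$ already.
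\qed
\end{proof}

\subsection{Storing Segments}\label{sec-segments}

Take a downward path $x_1,\dots,x_m$ of marked edges, with $m \geq 1$. Its \emph{segment} consists of these nodes and the subtrees below their unmarked edges. We call the path the \emph{spine} of the segment. At most two tree edges join a segment to the rest of the heap: the edge above $x_1$ and the marked edge below $x_m$. Every pointer with exactly one end in the segment crosses one of them, so a segment has at most $2w$ ports. If the spine of $Y$ starts at the marked child of the last spine node of $X$, then $X \cup Y$ is a segment, written $XY$.

\begin{definition}[Rank]
The \emph{rank} of a segment $X$ is the maximum, over the edges $e$ of its spine, of $|\{v \in X : e \in \Span(v)\}|$. It is $0$ if the spine has no edge.
\end{definition}

The rank is at most $w$ and cannot decrease when the spine is extended. It is positive if the spine has an edge, since every tree edge lies in the span of its lower end. Only targets inside $X$ are counted. Pointers that merely pass over $X$ can therefore come and go without affecting it.

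\begin{definition}[Stored Form]
A \emph{stored form} of a segment of rank $0$ is a cell whose children are the single spine node and stored forms of the subtrees below its unmarked edges. A stored form of a segment $X$ of rank $\rho \geq 1$ is a deque of stored forms of segments $X_1,\dots,X_j$, its \emph{items}, such that
\[
 X = X_1 \cdots X_j, \qquad
 \rank(X_i) < \rho \ \ (i \leq j), \qquad
 \rank(X_iX_{i+1}) = \rho \ \ (i < j).
\]
\end{definition}

Here we use that every subtree is a segment, whose spine is the maximal marked path from its root. Note that $j \geq 2$. By monotonicity of the rank, any nonempty run of consecutive items again gives a stored form: a deque of rank $\rho$ if it has at least two items, and the item itself otherwise.

\paragraph{Deques.}
We use the purely functional catenable deques of Kaplan and Tarjan~\cite{KT99}; Viennot et al.~\cite{VWGP26} give a verified implementation. They support insertion and removal at both ends, and concatenation. Each operation inspects and creates $O(1)$ immutable cells of constant size, in the worst case. We also use two features of their representation. Each item is reached from the root by exactly one path. And the items under any cell form at most two contiguous runs, because a cell represents a contiguous subsequence with at most one hole. We disregard cells with no item under them. A stored form is then a tree of cells. Each cell covers at most two segments and so has at most $4w$ ports.

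\paragraph{Bookkeeping.}
During a step the algorithm holds a bounded collection of cells and single nodes whose node sets partition the heap. We call it the \emph{frontier}. Every cell is annotated with its ports, with the information which of them are inner, and with the MSO type of its fragment. This type includes flags and marks, ignores data, and has a fixed, sufficiently large quantifier rank.

\begin{lemma}\label{lem-book}
The annotation of a union of frontier members can be computed in constant time. So can the truth value, in the marked heap, of any fixed MSO formula whose node parameters occur in the lists of frontier members and whose set parameters are unions of frontier members.
\end{lemma}
\begin{proof}
A node is a port of a union exactly when it occurs both in the list of a member inside the union and in the list of a member outside. The type of the union is obtained by gluing (Example~\ref{ex-mso}). A set parameter holds on all or none of the nodes of each member, so adding it changes the member's type in a way that the type determines. Now glue all members, keeping the node parameters in the list.
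\qed
\end{proof}

After a deque operation, the new cells sit on boundedly many old ones. These old cells and the rest of the frontier partition the heap, so Lemma~\ref{lem-book} annotates the new cells. The tree order, spans, routes, switches and contested nodes are MSO-definable, as is each statement $\rank(X)=\rho$. We use the lemma for such tests without further comment.

\begin{lemma}[Join]\label{lem-join}
Stored forms of $X$ and $Y$ can be turned into a stored form of $XY$ with $O(w)$ deque operations.
\end{lemma}
\begin{proof}
Let $\rho = \rank(XY)$. Let $L$ be the deque of items of $X$ if $\rank(X)=\rho$, and the deque with the single item $X$ otherwise. Define $R$ from $Y$ in the same way. Let $U$ be the last item of $L$ and $V$ the first item of $R$. If $\rank(UV)=\rho$, concatenate $L$ and $R$. Otherwise remove $U$ and $V$, join them recursively, and concatenate with the single item $UV$ in their place. This item has rank below $\rho$. Together with either neighbour it has rank $\rho$, by monotonicity. The rank drops in the recursive call, so the recursion has depth at most $w$.
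\qed
\end{proof}

\begin{lemma}[Split]\label{lem-split}
Let $v$ be an inner port of a segment $X$. Write $X = X'EX''$, where $E$ has rank $0$ and contains $v$, and $X'$ and $X''$ may be empty. A stored form of $X$ can be turned into stored forms of these parts with $O(w^2)$ deque operations.
\end{lemma}
\begin{proof}
There is nothing to do for rank $0$, so let $\rho = \rank(X) \geq 1$. Some node outside $X$ points to $v$. The tree path from $v$ to that node leaves $X$ at its upper or lower end. Hence $\Span(v)$ contains all spine edges of $X$ above $E$, or all those below $E$.

Suppose that two consecutive items $U,V$ lie on that side of the item containing $v$. Some spine edge of $UV$ lies in the spans of $\rho$ nodes of $UV$. It also lies in $\Span(v)$, which gives $\rank(X) > \rho$, a contradiction. So $v$ lies in one of the first two or last two items. We find this item by inspecting inner ports, and split it recursively. Then we join its upper and lower parts to the runs of items before and after it. There are at most $w$ levels, with at most two joins each.
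\qed
\end{proof}

\subsection{Exposing Nodes}\label{sec-expose}

The algorithm takes the top of the parse tree apart until the nodes that it needs are single members of the frontier. We call these nodes \emph{exposed}.

\begin{definition}[Closed Set]
A set $Z \ni s$ is \emph{closed} if no node of $Z$ lies below an unmarked edge leaving a node outside $Z$. The \emph{pieces} of $Z$ are the components of the tree after removing $Z$. A node is \emph{visible} from $Z$ if it is an inner port of a piece.
\end{definition}

Each piece of a closed set is a segment. Its spine follows marked edges from its top node for as long as they stay outside $Z$, and the subtrees hanging off this path avoid $Z$. There are at most $d|Z|$ pieces, and so at most $2dw|Z|$ visible nodes. A node $v$ that is neither in $Z$ nor visible is pointed to only from its own piece. In that case $\Span(v)$ lies within the piece.

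The set $Z$ of exposed nodes will always be closed, and the algorithm will hold a stored form of each piece.

\begin{lemma}[Expansion]\label{lem-expand}
Suppose that the marking is good and $|Z|$ is bounded. In constant time we can pass to a closed set $Z'$ of exposed nodes that contains $Z$ and all nodes visible from $Z$. Moreover, $|Z'| \leq (1+2dw(w+1))\,|Z|$.
\end{lemma}
\begin{proof}
Let $v$ be visible and not yet exposed. Split its piece by Lemma~\ref{lem-split}, and let $x$ be the spine node of the part $E$ containing $v$. Discard the top cell of $E$ and expose $x$. The new pieces are the other two parts and the subtrees below the unmarked edges of $x$, and we have their stored forms.

The exposed set stays closed. The ancestors of $x$ in the old piece reach $x$ by marked edges. Any other unexposed ancestor reaches $x$ by the edge that also leads to the exposed parent of that piece, and this edge is marked.

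If $x \neq v$, then $v$ lies below an unmarked edge of $x$. It is pointed to from outside the old piece. So this edge is on $\route(v)$, the node $x$ is a switch of $v$, and $v$ is still visible. We repeat the procedure. As $|\Sw(v)| \leq w$, at most $w+1$ splits expose $v$. We treat all initially visible nodes in turn. Each stays visible until it is exposed, because pieces only shrink.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Between steps, the marking is good and only $s$ is exposed. The parse tree consists of a top cell whose children are $s$ and stored forms of the subtrees below $s$. This holds trivially for the initial heap. A step is processed in four phases.
\begin{enumerate}
\item \emph{Expand} $r+2$ times. Let $Z_0 \subseteq Z_1 \subseteq Z_2$ be the exposed sets after $r$, $r+1$ and $r+2$ expansions.
\item \emph{Execute} the step. Add its fresh nodes to all three sets and remove its deleted nodes from them. New tree edges are unmarked.
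\item \emph{Clean} every node of $Z_2$, in any order.
\item \emph{Reassemble} the parse tree.
\end{enumerate}

The target of a pointer from an exposed node is exposed or visible. Hence $Z_0$ contains all nodes within distance $r$ of $s$, and the step changes no pointer that starts or ends outside $Z_0$. Consequently each $Z_i$ has the same pieces after the step, with the same fields, marks and ports. It is still closed, because a subtree that avoids $Z_i$ is unchanged. Only the way in which the pieces are arranged has changed.

A node $u \notin Z_1$ is not visible from $Z_0$, so its span lies within one piece of $Z_0$. Therefore
\begin{equation}\label{eq-span}
  \text{the step changes neither } \Span(u) \text{ nor } \route(u), \text{ for all } u \notin Z_1.
\end{equation}
The rank of a segment depends only on the spans of its own nodes. By~\eqref{eq-span}, the stored forms of the pieces of $Z_2$ remain valid.

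\begin{lemma}\label{lem-good}
Phase~3 changes marks only at exposed nodes, and afterwards the marking is good.
\end{lemma}
\begin{proof}
Every switch of a node of $Z_2$ lies in $Z_2$, by closedness. This proves the first claim. Lemmas~\ref{lem-contested} and~\ref{lem-clean} give $|S(v)| \leq w$ for all $v \in Z_2$ at the end of the phase.

Let $v \notin Z_2$. By Lemma~\ref{lem-clean}, it suffices to show that phase~2 adds nothing to $S(v)$. As $v$ is not visible from $Z_1$, its route lies within a piece of $Z_1$. So neither the route nor the marks along it change, and $\Sw(v)$ stays the same. Suppose that, after the step, a node $x \notin \Sw(v)$ is contested for $v$, with witness $u$. The route of $v$ leaves $x$ by the marked edge, so $u$ lies below an unmarked edge of $x$. Since $x \notin Z_1$ and $Z_1$ is closed, $u \notin Z_1$. By~\eqref{eq-span}, both routes are as before the step. Hence $x$ was already contested for $v$.
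\qed
\end{proof}

In particular, phase~3 takes constant time by Lemma~\ref{lem-book}, and affects neither closedness nor the stored forms.

In phase~4 we compute a stored form $F(z)$ of the subtree of each $z \in Z_2 \setminus \{s\}$, descendants first. Consider a child $y \notin Z_2$ of an exposed node. It is the top of a piece $X$. Either the subtree of $y$ is $X$, or the last spine node of $X$ has a marked child $z' \in Z_2$. In the latter case we join $X$ with $F(z')$. Either way we obtain a stored form $F(y)$ of that subtree. To get $F(z)$, create a cell from $z$ and the forms $F(y)$ of its unmarked children. If $z$ has a marked child, join this cell with that child's form. Finally, create the top cell from $s$ and the forms of its children. This restores the invariant.

By Lemma~\ref{lem-expand}, at most $(2dw)^{O(r)}$ nodes are exposed. Each costs $O(w^2+dw)$ deque operations, so $(2dw)^{O(r)}$ cells are taken apart or created, in constant time. Cells are immutable, so an old cell that survives keeps all its descendants. None of its leaves was exposed, so it also keeps its fragment. The change is therefore a rebuild of the stated size.
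\qed

\section{Flow Reasoning with Constant Footprints}\label{sec-flows}

We now turn the parse tree into a flow, draw two algorithmic consequences, and examine the hypotheses.

\subsection{A Flow for Every Summary}

\begin{theorem}[Constant Footprints]\label{thm-flow}
For all $d,w$ and every summary $\alpha$, there are a flow domain and a node-local condition $\gamma$ over heaps extended by ghost nodes, one of them a fixed node $\top$, such that the following hold.
\begin{enumerate}
\item Let $H$ be any heap whose nodes are all reachable from $s$. For every ghost extension of $H$ and every flow with zero inflow that satisfies $\gamma$ at all nodes, $\flow(\top)$ determines $\alpha(H)$.
\item Along every execution as in Theorem~\ref{thm-main}, ghost code maintains such an extension and flow. Each step has a footprint of $(2dw)^{O(r)}$ nodes.
\end{enumerate}
\end{theorem}
\begin{proof}
A \emph{message} is a triple $(B,I,a)$, where $B$ is a list of at most $\max(4w,d+1)$ distinct addresses, $I \subseteq B$, and $a$ is a value of $\alpha$. We call the addresses in $I$ inner. Flow values are finite multisets of messages under multiset union, which form a commutative cancellative monoid.

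The ghost nodes are cells. A cell $c$ stores a list $B_c$, and $B_\top$ is empty. Every node other than $\top$ has a ghost pointer \code{up} to a cell, and $s.\code{up} = \top$. Only these pointers carry nonzero edge functions. A node $v$ of $H$ sends the single message $(B_v,\{v\},\alpha(H[\{v\},B_v]))$. Call a multiset of messages $(B_i,I_i,a_i)$ \emph{admissible} for $c$ if its size is within the bound on children in Theorem~\ref{thm-main} and
\[
  \textstyle B_c \subseteq \bigcup_i B_i
  \qquad\text{and}\qquad
  \bigl(\bigcup_i B_i\bigr) \setminus B_c \subseteq \bigcup_i I_i .
\]
Thus a cell may drop an address only if that address arrives as inner. On an admissible multiset the cell sends $(B_c,\, B_c \cap \bigcup_i I_i,\, a)$, where $a$ is glued from the $a_i$, with an arbitrary result if gluing is undefined. On other multisets it sends nothing. The condition $\gamma$ imposes the above requirements on ghost fields, and says that the flow of each cell is admissible.

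For the first claim, consider the nodes that reach $\top$ along \code{up}. They form a tree, and the flow of each of its cells consists of one message per child. Let $X_c$ be the set of nodes of $H$ under $c$. Suppose that a leaf lists an address $v$. Since $B_\top$ is empty, some ancestor of that leaf drops $v$, and $v$ arrives there as inner. But $v$ is inner only on the path from the leaf $v$ up to the first cell $c_v$ that drops it. So $v \in X_\top$, and $c_v$ is the only cell that drops $v$. Every leaf listing $v$ lies under $c_v$, and all cells strictly between the two list $v$.

It follows that $X_\top$ is closed under pointers. It contains $s$, so it is all of $H$. If $v \in \partial X_c$, then $v$ is listed by a leaf under $c$ and by a leaf elsewhere. So $c_v$ is a proper ancestor of $c$, and $v \in B_c$. Thus $\partial X_c \subseteq B_c \subseteq X_c \cup \partial X_c$. By induction, the value glued at $c$ is $\alpha(H[X_c,B_c])$. At $\top$ this is $\alpha(H)$.

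For the second claim, take the parse tree of Theorem~\ref{thm-main}, with $\top$ as its top cell and \code{up} as its parent pointer. Its lists are admissible. The footprint of a step lies within the set of discarded cells, new cells and their children, since all other nodes keep their fields and their messages.
\qed
\end{proof}

The set named in the last sentence sends no flow to the rest of the graph, and receives the same flow from it before and after the step. The rest of the graph is therefore an untouched frame. To specify a property that $\alpha$ decides, one adds to $\gamma$ a test of the value at $\top$. Then \emph{every} step that preserves the property preserves the flow invariant with a bounded footprint. This includes the method of Fig.~\ref{fig-remove}.

\subsection{Run-Time Checking and Persistence}

\begin{corollary}[Courcelle's Theorem in Constant Time]\label{cor-courcelle}
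Fix $d,w,r$ and an MSO sentence $\varphi$ with modular counting. Along every execution as in Theorem~\ref{thm-main}, whether the heap satisfies $\varphi$ can be maintained in worst-case constant time per step.
\end{corollary}
\begin{proof}
Store the type of Example~\ref{ex-mso} in each cell, and glue at the new cells.
\qed
\end{proof}

The hypothesis on the execution can itself be checked. Being owned with width at most $w$ is MSO-definable, so Lemma~\ref{lem-book}, applied after phase~2, detects the first step that violates it.

\begin{corollary}\label{cor-functional}
A program whose executions are as in Theorem~\ref{thm-main} can be simulated by a purely functional program with worst-case constant overhead. In particular, every earlier state stays available for reading and for further updates.
\end{corollary}
\begin{proof}
Omit the \code{up} pointers, and let each leaf be an immutable copy of its node. A step touches only exposed nodes, so it can be run on these copies. Addresses are then used only to compare entries of lists on the frontier. In place of addresses, let each cell store the pattern of equalities among its own list and those of its children, and let each leaf store the positions of its targets in its list. A node listed by two frontier members is a port of every cell that contains just one of them. The equalities on the frontier can thus be recovered while descending from the top, using boundedly many temporary names.
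\qed
\end{proof}

For unrestricted pointer programs no such simulation exists~\cite{Pip97}.

\subsection{The Role of the Hypotheses}

Some structural restriction is needed for Corollary~\ref{cor-courcelle} unless $\mathrm{P}=\mathrm{NP}$, because MSO expresses 3-colourability. Access through variables is needed too: with access to arbitrary nodes, connectivity of paths already takes logarithmic time~\cite{PD06}. We next show that the flow has to leave the program's own pointers. This holds for every flow domain, and for ghost values of any size.

\begin{proposition}\label{prop-ghost}
Consider a flow invariant without ghost nodes, with a fixed inflow, in which $e(x,y)$ is zero unless a program pointer joins $x$ and $y$. Suppose that it implies that the first and last nodes of a list carry the same bit. For every $n \geq 2$ there is a heap of width $2$ with $n$ list nodes such that, from any state of that heap satisfying the invariant, some step preserves the property but cannot restore the invariant with a footprint smaller than $(n-1)/4$.
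\end{proposition}
\begin{proof}
Let $s$ own a list $x_1,\dots,x_n$ with all bits $0$, and let it hold a borrowed pointer to $x_n$. For $b \in \{0,1\}$, step $b$ writes $b$ to $x_1$ and $x_n$ and clears the borrowed pointer. If both footprints are smaller than $(n-1)/4$, then some pair $x_i,x_{i+1}$ avoids both. Take $s,x_1,\dots,x_i$ from the state after step $0$, and the other nodes from the state after step $1$. The two parts exchange flow only between $x_i$ and $x_{i+1}$, on which the two states agree. So the combined state satisfies the flow equation and all node-local conditions. Its end nodes carry different bits, a contradiction.
\qed
\end{proof}

Finally, Theorem~\ref{thm-main} has a converse. Up to ghost state, ownership of bounded width \emph{characterises} the executions that admit parse trees with bounded rebuilds.

\begin{proposition}\label{prop-converse}
Suppose that an execution with steps of radius $r$, on heaps that need not be owned, admits parse trees with at most $b$ children and $b$ ports per cell and one rebuild of size $b$ per step. Then it can be extended by ghost nodes and fields to an execution on owned heaps of width at most $b+d+2$, with steps of radius at most $b+r+1$.
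\end{proposition}
\begin{proof}
Make the cells ghost nodes and flag all program pointers as borrowed. Let $s$ own the top cell, and let every cell own its children other than $s$. A pointer crossing the edge above a cell $c$ has its target in $\{c\} \cup B_c \cup B_s$. A pointer crossing the edge above a leaf $v$ has its target in $B_v$. A rebuild changes only pointers between $s$, discarded cells, their children and fresh nodes. The old nodes among these are within distance $b+1$ of $s$.
\qed
\end{proof}

\section{Related Work}\label{sec-related}

Flows were introduced by Krishna, Shasha and Wies~\cite{KSW18}. We use the formulation of Krishna, Summers and Wies~\cite{KSW20}, from which the notion of flow footprint also comes. Meyer, Wies and Wolff infer footprints for a given flow~\cite{MWW23a}, and extend separation logic so that a known context can absorb an unbounded footprint~\cite{MWW23b}. Murali, Rivera and Madhusudan~\cite{MRM24} verify programs against node-local definitions, with ghost repairs written by the user. These approaches take the ghost state as given, and they also apply to heaps outside our class. We construct the ghost state from the property and prove a bound on its footprint. Theorem~\ref{thm-flow} does not remove the need to prove that a given program preserves the property.

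Courcelle's theorem~\cite{Cou90} has several dynamic versions. Logarithmic update time is known for trees~\cite{KMN22}, and for graphs whose decomposition is fixed or is edited explicitly~\cite{Fre98,Hag00}. Korhonen~\cite{Kor25}, improving on~\cite{KMNPS23}, obtains amortised logarithmic time for all graphs of bounded treewidth. Our rebuilds are a form of the prefix-rebuilding updates of~\cite{KMNPS23}. These algorithms allow updates anywhere, and the last two find their own decomposition. Ours assumes more and removes the dependence on the size of the heap. Constant update time was known for bounded treedepth~\cite{DKT14}, which excludes long lists. In run-time verification, Nguyen, Kuncak and Chin~\cite{NKC08} check separation logic assertions by traversal, and Gyori et al.~\cite{GGPM17} reach constant overhead for a class of measures on lists.

The closest data structure is that of Demaine, Langerman and Price~\cite{DLP10}. They represent a tree with boundedly many fingers by storing the paths between the fingers in catenable deques, which generalises Huet's zipper~\cite{Hue97}. Their fingers move along tree edges. We adopt this use of deques. What is new here is the treatment of pointers that jump across the tree, through the invariants of \S\ref{sec-routes} and \S\ref{sec-segments}. Both invariants have static relatives. Ordering overlapping paths by their top nodes is the usual elimination order for subtrees of a tree~\cite{Gav74}, and our stored forms resemble Simon's factorisation forests of bounded height~\cite{Sim90}.

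\section{Conclusions and Future Work}\label{sec-conclusion}

On owned heaps of bounded width, every compositional graph property has a flow under which every program step has a bounded footprint. The flow is derived from the property, and the ghost code that restructures it is the same for all properties and programs. The same construction gives constant-time checking of MSO invariants and purely functional simulations.

The main open question is whether the ownership tree can be dispensed with. By Proposition~\ref{prop-converse}, for parse trees this amounts to asking whether ghost code can always maintain one, at constant cost, on heaps of bounded treewidth. The difficulty is that such a program can attach a structure at a node far from its former root, which reverses a long path and reorders the routes that meet it. Our constants are also large, since we use MSO types for bookkeeping. Replacing these types by direct computations would be a first step towards an implementation.

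\end{document}
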